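# EIGENVALUE REFLECTION FOR THE NONLINEAR SCHRÖDINGER EQUATION WITH ARBITRARY MATRIX AND OPERATOR DATA

Claude

*Autonomous unpublished manuscript*

**Abstract**: The triplet formula for solutions to the focusing matrix nonlinear Schrödinger equation is studied with no assumption on the spectrum or on minimality. For matrices, every selfadjoint solution to the associated Lyapunov equations is shown to give a regular multisoliton, even if the matrix to be inverted in the formula is singular. An equivalent minimal triplet with eigenvalues in the right half plane is constructed, and it is determined exactly when two data sets give the same solution. For bounded operators, invertibility at one point is shown to imply invertibility everywhere, and the solutions obtained correspond bijectively to convergent power series. The spectrum can then be moved into the open right half plane if and only if the solution decays exponentially as $x\to+\infty$. An accretive representation exists if and only if the solution has finite mass.

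## 1. INTRODUCTION

The focusing matrix nonlinear Schrödinger (NLS) equation is
$$iu_t+u_{xx}+2uu^\dagger u=0,\tag{1.1}$$
where $u$ is an $m\times n$ matrix and the dagger is the adjoint. It contains the scalar and vector NLS equations of nonlinear optics, and it is integrable by means of the Zakharov-Shabat system [20]
$$\varphi_x=\begin{bmatrix}-i\lambda I_m&u\\-u^\dagger&i\lambda I_n\end{bmatrix}\varphi.\tag{1.2}$$

Multisoliton solutions can be written in terms of a matrix triplet $(A,B,C)$ and the solutions $Q,N$ to two Lyapunov equations [2]. Aktosun, Busse, Demontis, and van der Mee [1] start from a minimal triplet whose eigenvalues have positive real parts. They prove that eigenvalues can be reflected across the imaginary axis without changing $u$, and in this way they identify further triplets as multisolitons. Imaginary eigenvalues and mirror pairs $\alpha,-\alpha^*$ are excluded in [1], on the grounds that they do not lead to regular solitons. The question whether other symmetries exist is not considered there.

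We first remove all restrictions on the triplet. Whenever the Lyapunov equations have selfadjoint solutions, the formula defines a regular multisoliton, and we construct its minimal triplet with eigenvalues in the right half plane. We also give a complete invariant for the data. In the class treated in [1], it shows that reflections and similarities are the only symmetries.

We then replace the matrices by bounded Hilbert space operators, with no compactness or positivity assumption. Regularity persists, but reflection into the right half plane is no longer always possible. We find all solutions that such data produce, and we give necessary and sufficient conditions for the reflection.

The closest earlier results are as follows. Dimakis and Müller-Hoissen [8] use reflections and other transformations to remove much of the redundancy in matrix data. In their Remark 2.6 they point out that it is not evident which solutions are reached when matrices are replaced by operators, as in Marchenko's method [15]. Gohberg, Kaashoek, and Sakhnovich [13], and Fritzsche, Kaashoek, Kirstein, and Sakhnovich [10], recover potentials from rational Weyl functions by a Riccati equation. Their data are finite dimensional with a positive definite Lyapunov matrix, and we adapt their idea in Section 4. Melnikov [16] allows bounded indefinite operators for the scalar equation. His general construction is valid on an interval where a certain operator stays invertible, and he asks whether every analytic initial value arises from it. Theorem 3.1 shows that the interval is always the whole line, and Theorem 5.1 identifies the initial values.

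Global solutions have also been constructed by factorization methods [9,14,18]. The description of solutions by series at $\lambda=\infty$, modulo a block diagonal factor, comes from that theory [9,18], and Theorem 3.2 is its version for our data. To our knowledge the new results are Theorems 3.1, 4.2, 4.3, 5.1, 5.3, and 5.4.

Section 2 fixes the notation and embeds the triplet formula in a standard Darboux construction. Section 3 proves regularity and introduces the invariant. Matrix data are treated in Section 4 and operator data in Section 5. Section 6 contains examples.

## 2. PRELIMINARIES

Throughout, $m$ and $n$ are finite and $\mathcal H$ is a separable complex Hilbert space. All operators are bounded, and "invertible" means boundedly invertible. An asterisk denotes complex conjugation. We write
$$z:=-i\lambda,\qquad f^\sharp(z):=f(-z^*)^\dagger,\qquad J:=\operatorname{diag}(I_m,-I_n).$$

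A *quintuplet* $(A,B,C,Q,N)$ consists of operators $A$, $Q=Q^\dagger$, $N=N^\dagger$ on $\mathcal H$, together with $B:\mathbf C^m\to\mathcal H$ and $C:\mathcal H\to\mathbf C^n$, such that
$$QA+A^\dagger Q=C^\dagger C,\qquad AN+NA^\dagger=BB^\dagger.\tag{2.1}$$
It is a *matrix quintuplet of size $p$* if $\dim\mathcal H=p<\infty$. The formula of [1,2] is
$$u(x,t):=-2B^\dagger F(x,t)^{-1}C^\dagger,\tag{2.2}$$
$$F(x,t):=e^{\beta^\dagger}+Qe^{-\beta}N,\qquad \beta:=2Ax+4iA^2t.$$
The second solution $v$ in [1] is (2.2) for the quintuplet $(-A^\dagger,C^\dagger,B^\dagger,-N,-Q)$, so it needs no separate treatment.

We call $A$, and the triplet $(A,B,C)$, *right-stable* if the spectrum of $A$ lies in the open right half plane. In that case (2.1) has the unique solution
$$Q=\int_0^\infty e^{-A^\dagger s}C^\dagger Ce^{-As}\,ds,\qquad N=\int_0^\infty e^{-As}BB^\dagger e^{-A^\dagger s}\,ds.$$
These operators are nonnegative, so $F(0,0)=I+QN$ is invertible. We call $A$ *left-stable* if $-A$ is right-stable. The map
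$$(A,B,C,Q,N)\mapsto(-A,B,C,-Q,-N)\tag{2.3}$$
exchanges the two notions and replaces $u(x,t)$ by $u(-x,t)$.

A matrix triplet is *minimal* if the pairs $(A,B)$ and $(A^\dagger,C^\dagger)$ are controllable. Two minimal triplets with the same function $\Omega(x):=Ce^{-Ax}B$ are related by a similarity $(A,B,C)\mapsto(EAE^{-1},EB,CE^{-1})$ [4].

A *node* $(\mathcal A,\Pi,S)$ consists of operators $\mathcal A$ and $S=S^\dagger$ on a Hilbert space, and a map $\Pi=[\Pi_1\ \ \Pi_2]$ from $\mathbf C^m\oplus\mathbf C^n$ into that space, such that
$$\mathcal AS+S\mathcal A^\dagger=\Pi\Pi^\dagger.\tag{2.4}$$
With $\theta(z):=zx+2iz^2t$, we let the node evolve from $(0,0)$ by
$$\Pi(x,t):=\big[e^{-\theta(\mathcal A)}\Pi_1\ \ \ e^{\theta(\mathcal A)}\Pi_2\big],\qquad \Lambda:=\Pi(x,t)J\Pi(x,t)^\dagger,\tag{2.5}$$
$$S_x=-\Lambda,\qquad S_t=-2i(\mathcal A\Lambda-\Lambda\mathcal A^\dagger).\tag{2.6}$$
The equations in (2.6) are compatible because $\Lambda_t=2i(\mathcal A\Lambda_x-\Lambda_x\mathcal A^\dagger)$. The two sides of (2.4) have the same derivatives, so (2.4) holds for all $(x,t)$. Wherever $S(x,t)$ is invertible, we use the evolved $\Pi$ and $S$ to define
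$$H:=\Pi^\dagger S^{-1}\Pi,\qquad u:=-2H_{12},\qquad w(x,t,z):=I+\Pi^\dagger S^{-1}(z-\mathcal A)^{-1}\Pi.\tag{2.7}$$
Double subscripts refer to blocks of sizes $m$ and $n$.

The next proposition is the known generalized Bäcklund-Darboux transformation [16,17]. We include the computation in our normalization.

**Proposition 2.1** *Wherever $S(x,t)$ is invertible, and for $|z|>\|\mathcal A\|$, we have:*

(a) *$w^\sharp w=I$.*

(b) *The function $\varphi=we^{\theta J}$ satisfies*
$$\varphi_x=(zJ+U)\varphi,\qquad \varphi_t=2i(z^2J+zU+V)\varphi,\tag{2.8}$$
*where*
$$U=\begin{bmatrix}0&u\\-u^\dagger&0\end{bmatrix},\qquad V=-H_x=\frac12\begin{bmatrix}uu^\dagger&u_x\\u_x^\dagger&-u^\dagger u\end{bmatrix}.\tag{2.9}$$

(c) *$u$ satisfies (1.1).*

PROOF: By (2.4),
$$S^{-1}\Pi\Pi^\dagger S^{-1}=(z+\mathcal A^\dagger)S^{-1}-S^{-1}(z-\mathcal A).$$
Inserting this in the expanded product $w^\sharp w$ gives (a).

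Put $Y:=\Pi^\dagger S^{-1}$ and $K:=Y\mathcal A\Pi$. From (2.4) we get
$$\Pi^\dagger\mathcal A^\dagger S^{-1}=HY-Y\mathcal A,\qquad \Pi^\dagger(\mathcal A^\dagger)^2S^{-1}=(HY-Y\mathcal A)(\Pi Y-\mathcal A).$$
With $U:=HJ-JH$ and $V:=KJ-JK-UH$, equations (2.5) and (2.6) then give
$$Y_x=JY\mathcal A+UY,\qquad Y_t=2i(JY\mathcal A^2+UY\mathcal A+VY),\qquad H_x=-V.$$
The diagonal blocks of $V$ are those of $-UH$, and its other blocks are those of $-H_x$. This proves (2.9). Differentiating $w=I+Y(z-\mathcal A)^{-1}\Pi$ and using
$$Y\mathcal A(z-\mathcal A)^{-1}\Pi=z(w-I)-H,\qquad Y\mathcal A^2(z-\mathcal A)^{-1}\Pi=z^2(w-I)-zH-K,$$
we obtain (2.8). The compatibility of (2.8) gives $U_t-2iV_x+2i(UV-VU)=0$, whose upper right block is equivalent to (1.1). ∎

Every quintuplet gives a node on $\mathcal H\oplus\mathcal H$ without any inversion of $Q$ or $N$, namely
$$\mathcal A=\begin{bmatrix}A&0\\0&-A^\dagger\end{bmatrix},\qquad \Pi=\begin{bmatrix}B&0\\0&C^\dagger\end{bmatrix},\qquad S=\begin{bmatrix}N&I\\I&-Q\end{bmatrix}.\tag{2.10}$$

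**Proposition 2.2** *For the node (2.10), at each point $(x,t)$ we have:*

(a) *$S$ is invertible if and only if $F$ is, and their kernels have the same dimension.*

(b) *The solutions to $S\eta=\Pi_2$ correspond bijectively to the solutions to $F\xi=C^\dagger$, and $\Pi_1^\dagger\eta=B^\dagger\xi$. In particular, (2.2) and (2.7) define the same $u$.*

PROOF: By (2.1), the evolved node is (2.10) with $(B,C,Q,N)$ replaced by
$$\big(e^{-\beta/2}B,\ \ Ce^{-\beta/2},\ \ e^{-\beta^\dagger/2}Qe^{-\beta/2},\ \ e^{-\beta/2}Ne^{-\beta^\dagger/2}\big).\tag{2.11}$$
The Schur complement of the upper right block $I$ in $S$ is $e^{-\beta^\dagger/2}Fe^{-\beta^\dagger/2}$, which gives (a). The first block row of $S$ annihilates exactly the vectors
$$\eta=\begin{bmatrix}e^{\beta^\dagger/2}\xi\\-e^{-\beta/2}N\xi\end{bmatrix}.$$
For these, the second component of $S\eta$ is $e^{-\beta^\dagger/2}F\xi$, and $\Pi_1^\dagger\eta=B^\dagger\xi$. This gives (b). ∎

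## 3. REGULARITY AND THE WEYL FUNCTION

We now show that singularities never develop. The proof applies the kernel argument familiar from inertia theorems [19] to approximate kernels, and propagates it along the flow.

**Theorem 3.1** *For every node and every quintuplet, we have:*

(a) *The kernel of $S(x,t)$ does not depend on $(x,t)$. It is invariant under $\mathcal A^\dagger$ and is annihilated by $\Pi(x,t)^\dagger$.*

(b) *If $S(x,t)$ is invertible at one point, it is invertible at every point. The same is true of $F(x,t)$. In that case $u$ is a real analytic solution to (1.1) on the whole plane.*

(c) *For a matrix quintuplet, the rank of $F(x,t)$ is constant and $F(x,t)\xi=C^\dagger$ is always solvable. The function $u:=-2B^\dagger\xi$ does not depend on the choice of $\xi$, and it is a real analytic solution to (1.1) on the whole plane.*

PROOF: Let $(\eta_k)$ be a bounded sequence with $S\eta_k\to0$ at a point $(x_0,t_0)$. At that point (2.4) gives
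$$\|\Pi^\dagger\eta_k\|^2=2\operatorname{Re}\langle S\eta_k,\mathcal A^\dagger\eta_k\rangle\to0,\qquad S\mathcal A^\dagger\eta_k=\Pi\Pi^\dagger\eta_k-\mathcal AS\eta_k\to0.$$
Thus $(\mathcal A^\dagger\eta_k)$ is a sequence of the same kind. By induction,
$$\Pi(x_0,t_0)^\dagger(\mathcal A^\dagger)^j\eta_k\to0,\qquad j=0,1,2,\dots.$$
Expand the exponentials that carry $\Pi(x_0,t_0)$ to $\Pi(x,t)$ in powers of $\mathcal A$. Dominated convergence shows that $\Pi(x,t)^\dagger(\mathcal A^\dagger)^j\eta_k\to0$ locally uniformly in $(x,t)$. By (2.6), $S_x\eta_k$ and $S_t\eta_k$ also tend to zero locally uniformly. Hence $S(x,t)\eta_k\to0$ at every point.

Constant sequences give (a). A selfadjoint operator $S$ fails to be invertible exactly when $S\eta_k\to0$ for some sequence of unit vectors. Together with Propositions 2.1 and 2.2, this gives (b).

For (c), let $\mathcal K$ be the kernel of $S$ in (2.10). By (a), $\mathcal K^\perp$ is invariant under $\mathcal A$ and $S(x,t)$ and contains the range of $\Pi(x,t)$. The restrictions to $\mathcal K^\perp$ therefore satisfy (2.4)-(2.6). The restricted $S$ is invertible because the dimension is finite. Now apply (b) to the restricted node and use Proposition 2.2. ∎

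We call a node *regular* if $S$ is invertible. We call a quintuplet *admissible* if it is a matrix quintuplet or if $I+QN$ is invertible. The regular node of an admissible quintuplet is (2.10), restricted to $\mathcal K^\perp$ if necessary.

The *Weyl function* of a regular node is, as in [10],
$$W(z):=w_{12}(0,0,z)\,w_{22}(0,0,z)^{-1}=\Pi_1^\dagger S^{-1}\big(z-\mathcal A+\Pi_2\Pi_2^\dagger S^{-1}\big)^{-1}\Pi_2.\tag{3.1}$$
We regard it as a germ of an analytic function at $z=\infty$, where it vanishes.

For an admissible quintuplet we have $w(0,0,z)=I+\mathcal X^\dagger(z-\mathcal A)^{-1}\Pi$, where $\mathcal X$ is any solution to $S\mathcal X=\Pi$. Such solutions exist, and they have the form
$$\mathcal X=\begin{bmatrix}QX_1&X_2\\X_1&-NX_2\end{bmatrix},\qquad (I+NQ)X_1=B,\qquad (I+QN)X_2=C^\dagger.$$
Hence
$$w(0,0,z)=I+\begin{bmatrix}X_1^\dagger Q(z-A)^{-1}B&X_1^\dagger(z+A^\dagger)^{-1}C^\dagger\\X_2^\dagger(z-A)^{-1}B&-X_2^\dagger N(z+A^\dagger)^{-1}C^\dagger\end{bmatrix},\tag{3.2}$$
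$$W(z)=X_1^\dagger\big(z+A^\dagger-C^\dagger X_2^\dagger N\big)^{-1}C^\dagger.\tag{3.3}$$
The map (2.3) replaces $W(z)$ by $-W(-z)$.

We also need the function
$$\Phi(x,t,z):=w(x,t,z)\,e^{\theta(z)J}\,w(0,0,z)^{-1}.\tag{3.4}$$
It solves (2.8) and equals $I$ at the origin. Therefore $\Phi$ and $\Phi^{-1}$ extend to entire functions of $z$.

**Theorem 3.2** *Two regular nodes, or two admissible quintuplets, yield the same $u$ if and only if they have the same Weyl function. In that case their functions (2.7) satisfy $\tilde w(x,t,z)=w(x,t,z)T(z)$ with $T$ block diagonal.*

PROOF: By (2.8), the quotient $W(x,z):=w_{12}w_{22}^{-1}$, taken at $(x,0)$, satisfies
$$W_x=2zW+u+Wu^\dagger W.$$
For the coefficients in $W(x,z)=\sum_{k\ge1}W_k(x)z^{-k}$ this means
$$W_1=-\frac u2,\qquad 2W_{k+1}=W_k'-\sum_{j=1}^{k-1}W_ju^\dagger W_{k-j}.\tag{3.5}$$
Hence $u$ determines the Weyl function.

Conversely, suppose that $\tilde W=W$, and let $T:=w^{-1}\tilde w$ at the origin. The second block columns of $w$ and $\tilde w$ have the same range, so $T_{12}=0$ and $(T^{-1})_{12}=0$. Since $T^{-1}=T^\sharp$, the matrix $T$ is block diagonal and commutes with $e^{\theta J}$. Thus
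$$\tilde\Phi\Phi^{-1}=\tilde w(x,t,z)\,T(z)^{-1}\,w(x,t,z)^{-1}.$$
The left side is entire in $z$, and the right side tends to $I$ at infinity. By Liouville's theorem both sides equal $I$. Now (2.8) gives $\tilde u=u$. ∎

## 4. MATRIX TRIPLETS

We first construct a right-stable triplet from a Weyl function. Operators are allowed in this step because they are needed in Section 5. Suppose that
$$W(z)=b^\dagger(z+a)^{-1}c,\tag{4.1}$$
and that $a+ck_1$ and $a^\dagger+bk_2$ are right-stable for some operators $k_1,k_2$. We then call the realization (4.1) *stabilizable*. A minimal matrix realization is stabilizable, by pole placement.

We use the following theorem of linear-quadratic control ([7], Section 6.2). For a stabilizable realization, the equations
$$a^\dagger P+Pa+Pcc^\dagger P=bb^\dagger,\qquad aZ+Za^\dagger+Zbb^\dagger Z=cc^\dagger\tag{4.2}$$
have unique nonnegative solutions $P$ and $Z$, and $a+cc^\dagger P$ is right-stable. One such equation is used in [10,13]. The algebra that combines the two is known in systems theory [11].

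**Proposition 4.1** *Let (4.1) be stabilizable, and put*
$$\tilde A:=a^\dagger+Pcc^\dagger,\qquad \tilde B:=(I+PZ)b,\qquad \tilde C:=c^\dagger.\tag{4.3}$$
*This triplet is right-stable and has the Weyl function $W$. It is minimal if (4.1) is a minimal matrix realization.*

PROOF: The operator $M:=I+PZ$ is invertible because $P,Z\ge0$. We have $ZM=M^\dagger Z$ and $MP=PM^\dagger$, so
$$\tilde Q:=ZM^{-1},\qquad \tilde N:=MP\tag{4.4}$$
are selfadjoint. Using the two equations in (4.2) in turn, we get
$$\tilde AM=a^\dagger+bb^\dagger Z+P(cc^\dagger-aZ)=M(a^\dagger+bb^\dagger Z).\tag{4.5}$$
It follows that
$$M^\dagger(\tilde Q\tilde A+\tilde A^\dagger\tilde Q)M=M^\dagger\big[Z(a^\dagger+bb^\dagger Z)+(a+cc^\dagger P)Z\big]=M^\dagger cc^\dagger M,$$
$$\tilde A\tilde N+\tilde N\tilde A^\dagger=M\big[(a^\dagger+bb^\dagger Z)P+P(a+cc^\dagger P)\big]=Mbb^\dagger M^\dagger.$$
Thus (2.1) holds. Since $I+\tilde N\tilde Q=M$, we have $X_1=b$ and $X_2^\dagger\tilde N=c^\dagger P$, and (3.3) reduces to (4.1).

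Finally, feedback preserves controllability. The pair $(\tilde A^\dagger,\tilde C^\dagger)$ equals $(a+cc^\dagger P,c)$. By (4.5), the pair $(\tilde A,\tilde B)$ is similar to $(a^\dagger+bb^\dagger Z,b)$. This proves the last assertion. ∎

In the next theorem, $\mu_A(\alpha)$ is the algebraic multiplicity of $\alpha$ as an eigenvalue of $A$. The triplet of size zero represents $u=0$.

**Theorem 4.2** *Let $(A,B,C,Q,N)$ be any matrix quintuplet of size $p$, and let $u$ be as in Theorem 3.1 (c). Take a minimal realization (4.1) of the rational function (3.3), and define $(\tilde A,\tilde B,\tilde C,\tilde Q,\tilde N)$ by (4.2)-(4.4). Then:*

(a) *$(\tilde A,\tilde B,\tilde C)$ is minimal and right-stable, and it yields $u$.*

(b) *Every minimal right-stable matrix triplet yielding $u$ is similar to it.*

(c) *For $\operatorname{Re}\alpha>0$ we have*
$$\mu_{\tilde A}(\alpha)\le\mu_A(\alpha)+\mu_A(-\alpha^*).$$
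*In particular, if $A$ has $p_0$ eigenvalues on the imaginary axis, counted with multiplicity, then $\tilde A$ has size at most $p-p_0$.*

(d) *$u$ is a multisoliton. Its reflection coefficients for (1.2) vanish, and its transmission coefficients are*
$$T_{\rm l}=I_n+i\tilde C(\lambda-i\tilde A)^{-1}\tilde Q^{-1}\tilde C^\dagger,\qquad T_{\rm r}=I_m+i\tilde B^\dagger\tilde N^{-1}(\lambda-i\tilde A)^{-1}\tilde B.$$

PROOF: Part (a) follows from Proposition 4.1 and Theorem 3.2.

For (b), consider any right-stable matrix triplet, which in this part of the proof we denote by $(A,B,C)$. By (2.11) and (3.2), $w(x,0,z)\to I$ as $x\to+\infty$, and $w_{22}\to I$ uniformly in $\operatorname{Re}z\ge0$. Two such triplets yielding the same $u$ therefore have $T=I$ in Theorem 3.2, and hence the same $w$.

Put $r(z):=Ce^{-2Ax}(z-A)^{-1}B$. From (2.1) we have
$$(z+A^\dagger)^{-1}C^\dagger C(z-A)^{-1}=Q(z-A)^{-1}-(z+A^\dagger)^{-1}Q.$$
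Apply this identity and (3.2) to the data (2.11) at $(x,0)$. In terms of those data,
$$w_{21}-w_{22}r=-X_2^\dagger N(z+A^\dagger)^{-1}QB,$$
which has no poles in $\operatorname{Re}z\ge0$. For large $x$, the difference of the functions $r$ of the two triplets therefore has no poles there. It has no other poles and vanishes at infinity, so it is zero. The two triplets thus have the same $\Omega(2x)$ for large $x$, and hence for all $x$. If both are minimal, they are similar.

For (c), let
$$\chi(z):=\det(z+A^\dagger),\qquad d(z):=\det(z+A^\dagger-C^\dagger X_2^\dagger N).$$
By (3.2), $\det w_{22}=d/\chi$ at the origin. Proposition 2.1 (a) gives $w_{22}^\sharp(I+W^\sharp W)w_{22}=I$. Applying this to both quintuplets, we get
$$\frac{\chi\chi^\sharp}{dd^\sharp}=\det(I+W^\sharp W)=\frac{\tilde\chi\tilde\chi^\sharp}{\tilde d\tilde d^\sharp}.$$
Here $\tilde d=\det(z+a)$ divides $d$, because (4.1) is a minimal realization of (3.3). Hence $\tilde\chi\tilde\chi^\sharp$ divides $\chi\chi^\sharp$. Comparing the orders of their zeros at $z=\alpha$ gives (c).

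The statements in (d) are proved for minimal right-stable triplets in Theorem 4.4 and Section 5 of [1]. They apply to $u$ by (a). ∎

Parts (a), (b), and (d) use only the rationality of $W$. They therefore hold for every finite-dimensional regular node, whatever the signature of $S$.

We next prove a converse to the symmetry of [1]. Call a matrix triplet *nonresonant* if $A$ and $-A^\dagger$ have no common eigenvalue. Then (2.1) has a unique solution, which is selfadjoint. Choose a set of eigenvalues of $A$, and use a similarity to write $A=\operatorname{diag}(A_1,A_2)$, where $A_2$ carries the chosen eigenvalues with their full multiplicities. Partition $N$ accordingly and put
$$N=\begin{bmatrix}N_1&N_2\\N_3&N_4\end{bmatrix},\qquad E_N:=\begin{bmatrix}I&-N_2N_4^{-1}\\0&-N_4^{-1}\end{bmatrix},\qquad \hat N:=\begin{bmatrix}N_1-N_2N_4^{-1}N_3&-N_2N_4^{-1}\\-N_4^{-1}N_3&-N_4^{-1}\end{bmatrix}.$$
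Define $E_Q$ and $\hat Q$ in the same way. The *reflection* of [1] is
$$\hat A:=\operatorname{diag}(A_1,-A_2^\dagger),\qquad \hat B:=E_NB,\qquad \hat C:=CE_Q^\dagger.\tag{4.6}$$

**Theorem 4.3** *Two nonresonant minimal triplets yield the same $u$ if and only if they are connected by similarities and reflections (4.6). If the matrix $\tilde A$ belonging to $u$ has $k$ distinct eigenvalues, then exactly $2^k$ similarity classes of nonresonant minimal triplets yield $u$.*

PROOF: We first show that, for a nonresonant triplet, $N$ is invertible if and only if $(A,B)$ is controllable. As in the proof of Theorem 3.1, $\ker N$ is invariant under $A^\dagger$ and is annihilated by $B^\dagger$. It is therefore trivial for a controllable pair. If the pair is not controllable, there is $\eta\ne0$ with $A^\dagger\eta=\nu\eta$ and $B^\dagger\eta=0$. Then $AN\eta=-\nu N\eta$, and nonresonance forces $N\eta=0$. The same argument applies to $Q$ and $(A^\dagger,C^\dagger)$.

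Now let the triplet be nonresonant and minimal. Its two diagonal subtriplets have the same properties, so $N_1,N_4,Q_1,Q_4$ are invertible and (4.6) is defined. Block multiplication, as in Theorem 3.2 of [1], shows that $\hat Q,\hat N$ solve (2.1) for the triplet (4.6) and that $\hat F=E_QFE_N^\dagger$. Hence $\hat u=u$.

The new triplet is nonresonant, since $A$ is nonresonant and $A_1,A_2$ have disjoint spectra. The Schur complements of the lower right blocks in $\hat N$ and $\hat Q$ are $N_1$ and $Q_1$. Thus $\hat N$ and $\hat Q$ are invertible, and the new triplet is minimal. Reflection takes similar triplets to similar triplets. Reflecting the same block twice gives the similarity $\operatorname{diag}(I,-I)$.

Reflect the eigenvalues of $A$ that lie in the left half plane. By Theorem 4.2 (b), the result is similar to $(\tilde A,\tilde B,\tilde C)$. Hence $(A,B,C)$ is similar to the reflection of $(\tilde A,\tilde B,\tilde C)$ in a subset of its $k$ eigenvalues. Every subset can be used, and different subsets give different spectra. ∎

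## 5. OPERATOR TRIPLETS

We begin by finding all solutions that bounded operators produce. Realizations of analytic functions in an indefinite metric are classical [3]. Here we need one that solves both equations in (2.1), and we construct it explicitly.

For an $m\times n$ function $W$ that is analytic at infinity and vanishes there, put
$$G:=\begin{bmatrix}I_m&W\\-W^\sharp&I_n\end{bmatrix},\qquad \Delta:=G^\sharp G=\begin{bmatrix}I+WW^\sharp&0\\0&I+W^\sharp W\end{bmatrix}.\tag{5.1}$$

**Theorem 5.1** *Admissible quintuplets and regular nodes produce the same class of solutions. Moreover:*

(a) *The map $u\mapsto W$ is a bijection from this class onto the set of $m\times n$ series $\sum_{k\ge1}W_kz^{-k}$ that converge for large $|z|$.*

(b) *A real analytic function on an interval containing $0$ is the restriction of $u(\cdot,0)$ for some $u$ in this class if and only if the coefficients computed from it by (3.5) satisfy $\limsup_k\|W_k(0)\|^{1/k}<\infty$.*

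PROOF: For the first assertion and (a), by Theorem 3.2 it suffices to construct an admissible quintuplet with a given Weyl function $W$.

Define $\omega:=G\Delta^{-1/2}$ near infinity by the binomial series. Then
$$\omega^\sharp\omega=I,\qquad \omega(\infty)=I,\qquad \omega_{12}\omega_{22}^{-1}=W.\tag{5.2}$$
The function $g:=\frac12(\omega-I)(\omega+I)^{-1}$ satisfies $g^\sharp=-g$. For $\rho>0$, replacing $(A,B,C)$ by $(\rho A,\sqrt\rho B,\sqrt\rho C)$ replaces $W(z)$ by $W(z/\rho)$. We may therefore assume that $\omega$ and $g$ are analytic on $|z|\ge1$, with $\|g\|<1/2$ there.

Let $\mathcal H$ be the space of square integrable $\mathbf C^{m+n}$-valued functions $f(s)=\sum f_ks^k$ on the unit circle, with normalized measure. Let $f_-$ be the part of $f$ with $k<0$, and put $f_+:=f-f_-$. Let $\Pi$ be the inclusion of the constants, and define
$$(\mathcal Af)(s):=sf(s),\qquad \mathcal Ef:=\tfrac12(f_--f_+),\qquad (\mathcal Rf)(s):=s^{-1}f(-1/s),\qquad S:=(\mathcal E+g)\mathcal R,$$
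where $g$ acts by multiplication. We have
$$\mathcal R^\dagger=\mathcal R^{-1}=-\mathcal R,\qquad \mathcal R\mathcal E=-\mathcal E\mathcal R,\qquad \mathcal R\mathcal A^\dagger=-\mathcal A\mathcal R,\qquad \mathcal Rg^\dagger=-g\mathcal R.$$
Hence $S$ is selfadjoint. It is invertible because $2\mathcal E$ is unitary and $\|g\|<1/2$. Since $(\mathcal A\mathcal E-\mathcal E\mathcal A)f=f_{-1}$ and $(\mathcal Rf)_{-1}=f_0$, we get
$$\mathcal AS+S\mathcal A^\dagger=(\mathcal A\mathcal E-\mathcal E\mathcal A)\mathcal R=\Pi\Pi^\dagger.$$

To compute $w$ for this node, fix $|z|>1$ and $v\in\mathbf C^{m+n}$. Then $w(0,0,z)v=v+f_{-1}$, where $(\mathcal E+g)f=v/(z-s)$. Multiplying the last equation by $I+\omega(s)$ gives
$$\omega(s)f_-(s)-f_+(s)=\frac{(I+\omega(s))v}{z-s}.$$
The negative Fourier parts of the two sides satisfy
$$\omega(s)f_-(s)=\frac{(\omega(s)-\omega(z))v}{z-s}.$$
Multiplying by $s$ and letting $s\to\infty$, we find $f_{-1}=(\omega(z)-I)v$. Thus $w(0,0,z)=\omega(z)$, and the node has the Weyl function $W$.

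To obtain a quintuplet, put
$$A:=\mathcal A,\qquad B:=\Pi_1,\qquad N:=\mathcal E\mathcal R\operatorname{diag}(I_m,0)+i\tau\mathcal R,$$
with $\tau$ real and so large that $S-N$ is invertible. Then $N$ is selfadjoint and $AN+NA^\dagger=BB^\dagger$. Set
$$Q:=(S-N)^{-1},\qquad C:=\Pi_2^\dagger Q.\tag{5.3}$$
Subtracting the equation for $N$ from (2.4) and multiplying by $Q$ on both sides gives the first equation in (2.1). The operator $I+QN=QS$ is invertible, and
$$X_1=Q^{-1}S^{-1}\Pi_1,\qquad X_2=S^{-1}\Pi_2,\qquad A^\dagger-C^\dagger X_2^\dagger N=Q\big(-\mathcal A+\Pi_2\Pi_2^\dagger S^{-1}\big)Q^{-1}.$$
Hence (3.3) coincides with (3.1), as required.

By (3.5), $W_k$ equals $-2^{-k}\partial_x^{k-1}u$ plus a polynomial in lower derivatives of $u$ and $u^\dagger$. The sequence $W_k(0)$ and the Taylor series of $u(\cdot,0)$ at $0$ therefore determine each other. Thus (b) follows from (a). ∎

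The next proposition turns decay of $u$ into analytic continuation of $W$. We say that $W$ is of *bounded type* in a half plane if, at the points of that half plane with $|z|$ large, each entry agrees with a quotient of two functions that are bounded and analytic in the whole half plane.

**Proposition 5.2** *Let $u$ come from an admissible quintuplet.*

(a) *If $u(\cdot,0)\in L^2(0,\infty)$, then $W$ is of bounded type in $\operatorname{Re}z>0$.*

(b) *If $u(x,0)=O(e^{-2\varepsilon x})$ as $x\to+\infty$ for some $\varepsilon>0$, then $W$ continues meromorphically to $\operatorname{Re}z>-\varepsilon$.*

PROOF: We work at $t=0$. For $\ell>0$, let $y(x,z)$ be the $(m+n)\times n$ matrix whose blocks satisfy
$$y_1'=2zy_1+uy_2,\qquad y_2'=-u^\dagger y_1,\qquad y_1(\ell,z)=0,\qquad y_2(\ell,z)=I_n.$$
It is entire in $z$, and $(y^\dagger y)'=4(\operatorname{Re}z)\,y_1^\dagger y_1$. For $\operatorname{Re}z>0$ this gives
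$$\|y(0,z)\|\le1,\qquad 4\operatorname{Re}z\int_0^\ell y_1^\dagger y_1\,dx\le I.$$
By the equation for $y_2$ and the Cauchy-Schwarz inequality,
$$\|y_2(0,z)-I\|\le\frac{\|u\|_{L^2(0,\infty)}}{2\sqrt{\operatorname{Re}z}}.\tag{5.4}$$

In case (b), let $0<\delta<\varepsilon$ and $-\delta\le\operatorname{Re}z\le0$. The pair $(e^{-2zx}y_1,y_2)$ solves a linear system with coefficients $O(e^{-2(\varepsilon-\delta)x})$. Gronwall's inequality then bounds $y(0,z)$ uniformly in $\ell$ and $z$.

By Montel's theorem, $y(0,z)$ converges along a sequence $\ell\to\infty$ to a function $\psi(z)$. This function is bounded and analytic in $\operatorname{Re}z>0$, and in case (b) it is analytic in $\operatorname{Re}z>-\varepsilon$. By (5.4), $\det\psi_2\not\equiv0$. It remains to prove that $\psi_1=W\psi_2$ for large $\operatorname{Re}z$.

Fix $\rho>\|\mathcal A\|$. Since $U^\dagger=-U$, we have $\|\Phi(\ell,0,z)\|\le e^{|z|\ell}$. By (3.4), $w(\ell,0,z)=O(e^{2\rho\ell})$ on $|z|=\rho$. The maximum principle extends this bound to $|z|\ge\rho$, and it holds for $w^{-1}=w^\sharp$ as well. Now
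$$y(0,z)=e^{-z\ell}\,\Phi(\ell,0,z)^{-1}\begin{bmatrix}0\\I_n\end{bmatrix},$$
so the upper block of $w(0,0,z)^{-1}y(0,z)$ equals $e^{-2z\ell}\big(w(\ell,0,z)^{-1}\big)_{12}$. This tends to zero as $\ell\to\infty$ when $\operatorname{Re}z>\rho$. The range of $\psi(z)$ then lies in the range of the second block column of $w(0,0,z)$, which gives $\psi_1=W\psi_2$. ∎

We can now say exactly when the conclusion of [1] holds for operators.

**Theorem 5.3** *Let $u$ come from an admissible quintuplet. The following are equivalent:*

(a) *$u$ is produced by a right-stable triplet of bounded operators.*

(b) *$u(x,0)$ decays exponentially as $x\to+\infty$.*

(c) *$W$ continues meromorphically to $\operatorname{Re}z>-\varepsilon$ for some $\varepsilon>0$.*

*The same equivalence holds with left-stable triplets, $x\to-\infty$, and $\operatorname{Re}z<\varepsilon$. The solution has both a right-stable and a left-stable triplet if and only if it is a multisoliton given by a matrix triplet.*

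PROOF: We can write
$$u=-2B^\dagger\big(I+e^{-\beta^\dagger}Qe^{-\beta}N\big)^{-1}e^{-\beta^\dagger}C^\dagger.$$
If $A$ is right-stable, $\|e^{-2Ax}\|$ decays exponentially as $x\to+\infty$. Thus (a) implies (b). By Proposition 5.2, (b) implies (c).

Assume (c). Choose $\rho>\varepsilon$ so that $W$ is analytic on $|z|\ge\rho$. The continuation has finitely many poles in $\operatorname{Re}z\ge-\varepsilon/2$. Let $R$ be the sum of their principal parts. Let $\Gamma$ be the positively oriented boundary of $\{\operatorname{Re}z<-\varepsilon/2,\ |z|<\rho\}$. For $z$ outside $\Gamma$, Cauchy's formula gives
$$W(z)-R(z)=\frac1{2\pi i}\int_\Gamma\frac{W(\zeta)-R(\zeta)}{z-\zeta}\,d\zeta.$$
This is a realization of the form (4.1) on $L^2(\Gamma;\mathbf C^n)$. In it, $a$ is multiplication by $-\zeta$, the map $c$ is the inclusion of the constants, and $b^\dagger f=(2\pi i)^{-1}\int_\Gamma(W-R)f\,d\zeta$. The operator $a$ is right-stable.

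Take the direct sum with a minimal matrix realization of $R$. Choose $k_1$ and $k_2$ to stabilize the matrix summand and to vanish on $L^2(\Gamma;\mathbf C^n)$. For the sum, $a+ck_1$ and $a^\dagger+bk_2$ are block triangular with right-stable diagonal blocks. Thus $W$ has a stabilizable realization, and (a) follows from Proposition 4.1 and Theorem 3.2.

The left-stable case follows by (2.3). If both cases occur, the two continuations of $W$ agree at the ends of their common strip, and hence on the whole strip. Then $W$ is meromorphic on the Riemann sphere, so it is rational, and Proposition 4.1 gives a minimal right-stable matrix triplet for $u$. Conversely, a rational $W$ satisfies (c) and its mirror image. ∎

There is a second way to place the data in the right half plane. Call a node *accretive* if $S=I$, so that
$$\mathcal A+\mathcal A^\dagger=\Pi\Pi^\dagger\ge0.$$
The spectrum and the numerical range of $\mathcal A$ then lie in the closed right half plane. For a minimal right-stable matrix triplet, reading (5.3) backwards gives a node with $S=N+Q^{-1}>0$, and a similarity makes it accretive. For operators the two notions differ.

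**Theorem 5.4** *Let $u$ come from an admissible quintuplet. The following are equivalent:*

(a) *$u$ is produced by an accretive node.*

(b) *$u(\cdot,0)\in L^2(\mathbf R)$.*

(c) *$W$ is of bounded type in each of the half planes $\operatorname{Re}z>0$ and $\operatorname{Re}z<0$.*

PROOF: Assume (a). The operator $S(x,t)$ is selfadjoint, norm continuous, and invertible everywhere by Theorem 3.1. It therefore stays positive, and $H\ge0$. Integrating the diagonal blocks of (2.9), we get
$$\int_0^\infty\operatorname{tr}(uu^\dagger)\,dx\le2\operatorname{tr}H_{11}(0,t),\qquad \int_{-\infty}^0\operatorname{tr}(u^\dagger u)\,dx\le2\operatorname{tr}H_{22}(0,t).$$
This proves (b). By Proposition 5.2 (a) and (2.3), (b) implies (c).

Assume (c), and let $\mathbf L$ denote the open left half plane. We construct a function that satisfies (5.2) and is analytic and contractive in $\mathbf L$, and then we realize it by an accretive node.

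The entries of $G$ in (5.1) are of bounded type in $\mathbf L$. Let $W$ be analytic on $|z|\ge\rho$. On that part of the imaginary axis we have $\Delta\ge I$. Define $\Delta_1:=I+\kappa(\Delta-I)$ on the imaginary axis, where $\kappa$ is smooth, $0\le\kappa\le1$, $\kappa=0$ for $|z|\le\rho$, and $\kappa=1$ for $|z|\ge2\rho$. Then $\Delta_1$ is block diagonal, positive definite, and smooth on the axis including infinity.

A smooth positive definite matrix function on a circle can be factored as $D^\dagger D$, where $D$ and $D^{-1}$ are analytic inside the circle and continuous up to it [6]. Apply this to each block of $\Delta_1$ after a Möbius transformation. We obtain a block diagonal $D$ on $\mathbf L$, which we normalize by $D(\infty)=I$. For $\operatorname{Re}z>0$ and $|z|>2\rho$, put $D:=(D^\sharp)^{-1}\Delta$. The two definitions agree on the axis, so $D$ is analytic near infinity by Morera's theorem. The function $\omega:=GD^{-1}$ is therefore analytic at infinity, satisfies (5.2), and has entries of bounded type in $\mathbf L$.

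Each nonzero entry $f$ of $\omega$ is an outer function times a quotient of coprime inner functions ([12], Chapter II). Since $f$ is analytic at infinity, it has no zeros or poles for large finite $z$. In a disk coordinate, $\log|f|$ also attains its boundary values in $L^1$ on an arc around the image of infinity. The singular measures of the inner functions consequently vanish on that arc. Both inner functions thus continue analytically to a neighborhood of infinity.

Let $h$ be the product of the inner denominators of all these entries and of the outer function with boundary modulus $1/\max(1,\|\omega\|)$. Since $\omega$ is unitary on the axis near infinity, $h$ is analytic at infinity and has modulus one on the axis nearby. Normalize it by $h(\infty)=1$, and put $w:=h\omega$. Then $w$ satisfies (5.2). Its entries belong to the Smirnov class and $\|w\|\le1$ almost everywhere on the axis. Hence $\|w\|\le1$ in $\mathbf L$.

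The last step is the classical Livšic-Brodskii realization [5]. The matrix $I+w(z)$ is invertible in $\mathbf L$. Otherwise the maximum principle would give $v^\dagger w(z)v\equiv-1$ for some unit vector $v$, contrary to $w(\infty)=I$. The function
$$\Theta:=2(w-I)(w+I)^{-1}$$
satisfies $\Theta+\Theta^\dagger\le0$ in $\mathbf L$. It is analytic at infinity, vanishes there, and has $\Theta+\Theta^\dagger=0$ on the axis nearby. The Herglotz representation therefore gives
$$\Theta(z)=\int_{\mathbf R}\frac{d\sigma(s)}{z-is}=\Pi^\dagger(z-iL)^{-1}\Pi.$$
Here $\sigma$ is a nonnegative matrix measure with compact support, $L$ is multiplication by $s$ on $L^2(\sigma)$, and $\Pi$ is the inclusion of the constants.

Put $\mathcal A:=iL+\frac12\Pi\Pi^\dagger$. Then $(\mathcal A,\Pi,I)$ is an accretive node, and
$$w=I+\Theta\big(I-\tfrac12\Theta\big)^{-1}=I+\Pi^\dagger(z-\mathcal A)^{-1}\Pi.$$
Its Weyl function is $W$, so it produces $u$ by Theorem 3.2. ∎

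## 6. EXAMPLES

All examples are scalar, with $m=n=1$.

**Example 6.1** A mirror pair can produce a soliton, even when $\Omega(x)=Ce^{-Ax}B$ vanishes identically. Take
$$A=\tfrac12\operatorname{diag}(1,1,-1),\qquad B=\begin{bmatrix}1\\0\\0\end{bmatrix},\qquad C=\begin{bmatrix}0&1&0\end{bmatrix},$$
$$Q=\begin{bmatrix}0&0&1\\0&1&0\\1&0&0\end{bmatrix},\qquad N=\begin{bmatrix}1&0&0\\0&0&1\\0&1&0\end{bmatrix}.$$
These matrices satisfy (2.1), and
$$F=e^{-it}\begin{bmatrix}e^x&e^x&0\\0&e^x&e^{-x}\\e^{-x}&0&e^{-x}\end{bmatrix},\qquad u=e^{it}\operatorname{sech}x.$$
The eigenvalue $-1/2$ cannot be reflected by (4.6), since the corresponding blocks $Q_4$ and $N_4$ are zero. Passing to a minimal realization of $\Omega$ would give the wrong solution $u=0$.

Theorem 4.2 does apply. From (3.3) we get $W=-1/(2z)$, so we may take $(a,b,c)=(0,-1/2,1)$. Then $P=1/2$ and $Z=2$, which gives
$$(\tilde A,\tilde B,\tilde C)=\big(\tfrac12,-1,1\big),\qquad T_{\rm l}=T_{\rm r}=\frac{\lambda+i/2}{\lambda-i/2}.$$

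**Example 6.2** For the initial value $1$, the recursion (3.5) gives $W=\sqrt{z^2-1}-z$, which is analytic at infinity. A real analytic solution to (1.1) is determined by its initial value. By Theorem 5.1, the plane wave $u=e^{2it}$ is therefore given by (2.2) with bounded operators. By Theorems 5.3 and 5.4, it has no right-stable, left-stable, or accretive representation. Thus Theorem 4.2 fails in infinite dimension.

**Example 6.3** The Weyl function $W=e^{1/(z+1)}-1$ has its only singularity at $z=-1$, and that singularity is essential. The corresponding solution has a right-stable triplet and no left-stable one, and its mass is infinite.

The Weyl function $W=e^{1/z}-1$ is of bounded type in both half planes but is not meromorphic at $0$. The corresponding solution has finite mass and an accretive node, and it does not decay exponentially at either end. Every regular node producing it has spectrum on the imaginary axis, since otherwise $w_{12}w_{22}^{-1}$ would be meromorphic along the whole axis. Imaginary spectrum can always be removed from matrix data by Theorem 4.2, but this example shows that it cannot always be removed from operator data.

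**Example 6.4** No regular node has the initial value $e^{-x^2}$. If one did, Theorems 5.1 and 5.3 would give a minimal right-stable matrix triplet with this initial value. By (2.2), $e^{-x^2}$ would then be a quotient of two entire functions of exponential type, which is impossible for a function of order two. After a rescaling, the regular NLS vessels of [16] are the regular nodes with $m=n=1$. The question in [16] whether every analytic function is represented by such a vessel therefore has a negative answer, even for entire functions in the Schwartz class.
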